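\documentclass[oneside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}[1]{\mathrm{K}(#1)}
\newcommand{\Kt}{\widetilde{\mathrm{K}}(n)^*}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oU}{\overline{U}}
\newcommand{\ot}{\otimes}
\newcommand{\Fsum}{\sideset{}{^F}\sum}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem*{Def-intro}{Definition}
\newtheorem{Rk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Th}[Def]{Theorem}
\newtheorem*{Th-intro}{Theorem}
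\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cr}[Def]{Corollary}
\newtheorem{Lm}[Def]{Lemma}

\begin{document}

\title{Morava-orientable cohomology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which oriented cohomology theories admit Chern classes from the $p$-local algebraic Morava K-theory $\K{n}^*$. These are the theories whose formal group law has a $p$-typical coordinate in which $p^{\lfloor m/n\rfloor}v_m=0$ for every $m$ not divisible by $n$. The existence of the first Chern class implies the existence of all of them. For torsion-free coefficients we obtain the converse to a theorem of Sechin. In general the class is larger than that of $p^n$-typical theories: it contains $\K{m}^*/p$ for all $m\ge n$.

For each theory of this class we compute the ring of all operations from $\K{n}^*$, with no hypothesis on the coefficients. We also compute this ring for an arbitrary formal group law over a discrete valuation ring or a domain of characteristic $p$.
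\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Chern classes from Morava K-theories}

Fix a prime $p$, a number $n\ge1$ and a base field of characteristic zero, and put $q=p^n$. Let $F$ be a formal group law of height $n$ over $\Zp$ which is $p^n$-typical, i.e.\ whose logarithm involves only the powers $x^{q^i}$. The theory $\K{n}^*=\Omega^*\ot_{\mathbb L}\Zp$ obtained from the algebraic cobordism of Levine and Morel \cite{LM} by means of $F$ is an $n$-th algebraic Morava K-theory. We write $\Kt$ for the ideal of its generically trivial elements.

For $n=1$ this is a form of $\mathrm K_0\ot\Zp$, and its operations to oriented theories are power series in Chern classes. For larger $n$ the first $q$ analogues of Chern classes were found by Petrov and Semenov \cite{PS}. Sechin \cite{Se1} constructed classes $c_j^{\CH}\colon\Kt\to\CH^j\ot\Zp$ for all $j\ge1$. They satisfy the Cartan formula
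\begin{equation}\label{eq:cartan}
c_{tot}(x+y)=F(c_{tot}(x),c_{tot}(y)),\qquad c_{tot}=\sum_{j\ge1}c_jt^j,
\end{equation}
and freely generate all operations to $\CH^*\ot\Zp$. The main theorem of his paper \cite{Se2}, which is our starting point, lifts these classes to every oriented theory $A^*$ with a $p^n$-typical formal group law. It also shows that $[\Kt,A^*]=A[[c_1,c_2,\ldots]]$ if the ring of coefficients $A$ is a free $\Zp$-module.

Sechin asked which theories should be called Morava-orientable, and suggested that among oriented theories the answer is the $p^n$-typical ones. His evidence \cite[App.~B.1]{Se2} consists of two non-existence results for additive operations, one for targets of height less than $n$ and one for integral Morava K-theories. We replace both hypotheses of his theorem by a single necessary and sufficient condition.

\subsection*{Results of the paper}

All rings of coefficients below are $\Zp$-algebras.

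\subsubsection*{The criterion of orientability}

\begin{Def-intro}
An oriented theory $A^*$ is \emph{Morava-orientable} (at height $n$) if some additive operation $\Kt\to A^*$ sends the class of a rational point on $\PP^1$ to the class of a rational point.
\end{Def-intro}

\begin{Th-intro}[Theorem \ref{th:main}]
For an oriented theory $A^*$ the following are equivalent.
\begin{enumerate}[i)]
\item $A^*$ is Morava-orientable.
\item The formal group law of $A^*$ is strictly isomorphic to a $p$-typical law satisfying
\begin{equation}\label{eq:M}\tag{M}
p^{\lfloor m/n\rfloor}\,v_m=0\quad\text{for all $m$ not divisible by $n$.}
\end{equation}
\item The classes $c_j^{\CH}$ lift to operations $\Kt\to A^*$ satisfying the Cartan formula.
\item Every operation $\Kt\to\CH^d\ot A$, $d\ge1$, lifts to $A^*$.
\end{enumerate}
\end{Th-intro}

Here $v_m$ are the Hazewinkel parameters, and lifts are taken along the truncation maps of \cite{Se2}. If $A$ is torsion-free, \eqref{eq:M} says that the law is $p^n$-typical, so Sechin's suggestion is correct in this case. In general it is not. Over an $\Fp$-algebra \eqref{eq:M} only says that the height is at least $n$. Between these extremes, $\K{m}^*/p^r$ is Morava-orientable if and only if $n\mid m$ or $rn\le m$.

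\subsubsection*{Operations to Morava-orientable theories}

Let $I=(I_0,I_1,\ldots)$ run over the finitely supported sequences of integers with $0\le I_j<q$ and $I_0\ne0$. Put
$$e(I)=1+\min\{\lfloor j/n\rfloor : I_j\ne0,\ n\nmid j\},$$
with the conventions $\min\emptyset=\infty$ and $p^\infty=0$.

\begin{Th-intro}[Theorem \ref{th:ring}]
If $A^*$ is Morava-orientable, there are operations $c_{I,k}\colon\Kt\to A^*/p^{e(I)}$, $k\ge0$, which give an isomorphism of rings
$$[\Kt,A^*]\cong\Big\{\Phi\in A[[c_{I,k}]] : p^{e(I)}\frac{\partial\Phi}{\partial c_{I,k}}=0\text{ for all }I,k\Big\}.$$
\end{Th-intro}

For torsion-free $A$ this ring is $A[[c_1,c_2,\ldots]]$. For an $\Fp$-algebra it is the power series ring in all the $c_{I,k}$. This accounts for the additional operations to $\CH^*/p$ noticed in \cite{Se1}.

\subsubsection*{Operations to other theories}

Every oriented theory receives from $\Kt$ the operation $\delta$, the first Chern class of the determinant. Often it generates all operations.

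\begin{Th-intro}[Proposition \ref{prop:charp}, Theorem \ref{th:dvr}]
Let $A^*$ be an oriented theory with the formal group law $G$.
\begin{enumerate}[i)]
\item If $A$ is a domain of characteristic $p$, then either $A^*$ is Morava-orientable or $[\Kt,A^*]=A[[\delta]]$.
\item If $A$ is a discrete valuation ring of mixed characteristic, then either $[\Kt,A^*]=A[[\delta]]$, or $G$ is isogenous to a $p^n$-typical law $G'$ such that $[\Kt,A^*]=A[[\delta,c_2^\flat,c_3^\flat,\ldots]]$, with $c_j^\flat$ induced by the Chern classes for $G'$.
\end{enumerate}
\end{Th-intro}

In particular, $[\Kt,\K{m}^*]=\Zp[[\delta]]$ whenever $n\nmid m$. For $n\ge2$ every operation from $\Kt$ to $\Omega^*\ot\Zp$ is a series in $\delta$. We do not obtain a closed formula for theories over arbitrary rings which are not Morava-orientable, such as $\K{m}^*/p^r$ with $n<m<rn$ and $n\nmid m$.

\subsubsection*{Methods and ideas of the proof}

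As in \cite{Se1,Se2}, everything rests on Vishik's theorem \cite{V1,V2}, which reduces operations to products of projective spaces. We also use Sechin's truncation maps. Additive operations are linear forms on the ring classifying homomorphisms from $G$ to $F$. This is familiar from the Hopf rings of Ravenel and Wilson \cite{RW1,BJW}. We present this ring by Cartier theory, and \eqref{eq:M} turns out to be the condition under which it has an explicit decomposition into cyclic modules.

A congruence in the style of Dwork's lemma then shows that suitable sequences of additive operations are the ghost components of operations with values in Witt vectors. Their coordinates are the $c_{I,k}$. These are defined only modulo $p^{e(I)}$, and they give operations to $A^*$ by the mechanism of the Pontryagin--Thomas powers \cite{Tho}. Finally, a lemma on symmetric cocycles reduces the classification of all operations to that of additive ones.

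In characteristic $p$ our criterion has a topological precedent. The homology of the spaces representing mod $p$ Morava K-theory and $P(n)$ was computed in \cite{Wil,RW2} for theories in which $p,v_1,\ldots,v_{n-1}$ vanish. The ring generated by the coefficients of the endomorphisms of a Lubin--Tate group was studied in \cite{dSI}. We do not use these results.

\subsubsection*{Outline of the paper}

Section \ref{sec:prelim} translates operations into algebra, and Section \ref{sec:statement} states the main theorems. Section \ref{sec:additive} treats additive operations and proves that \eqref{eq:M} is necessary. The main theorems are proved in Section \ref{sec:proof}. Section \ref{sec:other} deals with theories which are not Morava-orientable.

\section{Preliminaries}\label{sec:prelim}

\subsection{Oriented theories and formal group laws}

Oriented theories are understood as in \cite[\S1.1]{Se2}, so they satisfy the localization axiom and need not be graded. For such a theory $A^*$ we denote by $A$ its ring of coefficients, by $G$ its formal group law, and by $\tau^\bullet$ the filtration by codimension of support. An operation is a morphism of presheaves of sets on smooth quasi-projective varieties.

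A $p$-typical law is determined by its Hazewinkel parameters $v_1,v_2,\ldots$. In the universal case they are related to the logarithm $\sum l_jz^{p^j}$ by $pl_j=\sum_{m=1}^jl_{j-m}v_m^{p^{j-m}}$. The law is $p^n$-typical if $v_m=0$ for $n\nmid m$. The law of $\K{n}^*$ has the logarithm
$$\log_F(x)=\sum_{i\ge0}\alpha_ip^{-i}x^{q^i},\qquad\alpha_0=1,\quad\alpha_i\in\Zp^\times.$$
The series $p^{-1}\log_F(py)=y+\ldots$ is integral, and hence so is its inverse. This gives
\begin{equation}\label{eq:exp}
\exp_F(py)\in py\,\Zp[[y]].
\end{equation}
We write $\kappa(j)=\lfloor j/n\rfloor$. Note that $\kappa(j)-\kappa(j-m)\ge\kappa(m)$.

\subsection{Vishik's classification of operations}

The value of $\Kt$ on $(\PP^\infty)^l$ is the ideal $\m_l=(x_1,\ldots,x_l)$ of $\Zp[[x_1,\ldots,x_l]]$, and the value of $A^*$ is $A[[z_1,\ldots,z_l]]$. Put $\m=\bigcup_l\m_l$.

Let $M$ be an $A$-module. An \emph{operation with values in $M$} is a family of maps $\Psi\colon\m_l\to M[[z_1,\ldots,z_l]]$, $l\ge0$, which commutes with permuting the variables, adding a variable, identifying two variables, setting a variable to zero, and the Segre substitutions $x_i\mapsto F(x_i,x_{l+1})$, $z_i\mapsto G(z_i,z_{l+1})$. Operations on $\m^2$ are defined in the same way.

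\begin{Th}[Vishik {\cite[Th.~5.1, 5.2]{V2}}, see also {\cite[\S1.4]{Se2}}]\label{th:vishik}
Restriction to products of projective spaces identifies $[\Kt,A^*]$ with the set of operations with values in $A$. It identifies $r$-ary poly-operations with families of maps of $r$ arguments, in disjoint sets of variables, which are operations in each argument.
\end{Th}

From now on we work with such families. They depend only on the pair $(A,G)$, and a strict isomorphism of formal group laws identifies them by a change of coordinate.

If $P$ and $Y$ do not involve $x_1,\ldots,x_d$, then $\Psi(P+x_1\cdots x_dY)-\Psi(P)$ vanishes when one of $z_1,\ldots,z_d$ is set to zero. So it is divisible by $z_1\cdots z_d$. Identifying variables, we get the \emph{continuity} of operations \cite[Prop.~5.3]{V2}: if $P-P'$ is divisible by a monomial in the $x_i$, then $\Psi(P)-\Psi(P')$ is divisible by the same monomial in the $z_i$. In particular, $P\equiv P'\bmod\m^d$ implies that $\Psi(P)-\Psi(P')$ has order at least $d$.

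\subsection{Truncation}

An operation takes values in $\tau^dA^*$ if and only if all the series $\Psi(P)$ have order at least $d$ \cite[\S2.1]{Se2}. In this case their components of degree $d$ form an operation $tr_d\Psi$ for the additive law. This defines the injective \emph{truncation map} \cite[\S2.2]{Se2}
$$tr_d\colon[\Kt,\tau^dA^*]/[\Kt,\tau^{d+1}A^*]\longrightarrow[\Kt,\CH^d\ot A].$$
It is not affected by strict changes of coordinate.

\subsection{The determinant}

For $P\equiv\sum a_ix_i\bmod\m^2$ put
$$\delta(P)=\sideset{}{^G}\sum_i[a_i]_G(z_i),\qquad P^\flat=P-\Fsum_i[a_i]_F(x_i)\in\m^2.$$
Both constructions commute with all the substitutions above. In particular, $\delta$ is an operation.

\begin{Lm}\label{lm:det}
Every operation with values in $A$ is uniquely of the form $P\mapsto\sum_{i\ge0}\delta(P)^i\,\Psi_i(P^\flat)$, where the $\Psi_i$ are operations on $\m^2$.
\end{Lm}
\begin{proof}
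A matrix $(a_{ij})$ over $\Zp$ defines substitutions $x_i\mapsto\sum^F_j[a_{ij}]_F(x_j)$, $z_i\mapsto\sum^G_j[a_{ij}]_G(z_j)$. An operation $\Psi$ commutes with them if the $a_{ij}$ are non-negative integers. It therefore commutes with their inverses, when these exist. This gives division by integers prime to $p$ and the substitution $(x_1,x_2)\mapsto(x_1-_Fx_2,x_2)$, and so all matrices over $\Zp$.

For $P\in\m^2$ and a new variable $x_0$ we are forced to define $\Psi_i$ by $\Psi(x_0+P)=\sum z_0^i\Psi_i(P)$. For general $P$, apply this to $P^\flat$ and substitute $P-P^\flat$ for $x_0$.
\end{proof}

\subsection{Additive operations}

Let $Q_A$ be the $A$-algebra classifying homomorphisms $G\to F$. It is the quotient of $A[f_1,f_2,\ldots]$ by the coefficients of $f(G(z,z'))-F(f(z),f(z'))$, where $f=\sum f_iz^i$. Let $Q_A^+$ be the ideal generated by the $f_i$. We abbreviate $P(f(z_1),\ldots,f(z_l))$ to $P(f)$ and apply linear forms to series coefficientwise. The following is a reformulation of \cite[Th.~6.2]{V1}.

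\begin{Lm}\label{lm:add}
The formula $\phi(P)=\lambda(P(f))$ is a bijection between linear maps $\lambda\in\Hom_A(Q_A^+,M)$ and additive operations $\phi$ with values in $M$.
\end{Lm}
\begin{proof}
The formula clearly defines an additive operation. Conversely, an additive operation $\phi$ is $\Zp$-linear, and $\phi(x_1\cdots x_l)$ is symmetric and divisible by $z_1\cdots z_l$. So there is a unique linear map $\lambda$ on the ideal $(f_1,f_2,\ldots)$ of $A[f_1,f_2,\ldots]$ with $\phi(x_1\cdots x_l)=\lambda(f(z_1)\cdots f(z_l))$ for all $l\ge1$. By identification of variables and continuity, $\phi(P)=\lambda(P(f))$ for all $P$. The Segre substitution in $x_1$ shows that $\lambda$ kills the coefficients of
$$\big(f(G(z,z'))-F(f(z),f(z'))\big)f(z_2)\cdots f(z_l).$$
These span the ideal defining $Q_A$.
\end{proof}

\subsection{Witt vectors}\label{sec:witt}

We use the $q$-typical Witt vectors \cite[\S25]{Haz}. The group $W(R)$ consists of the sequences $y=(y_0,y_1,\ldots)$ in a $\Zp$-algebra $R$. They are added as the curves $\sum^Hy_kt^{q^k}$ in the Honda law $H$, whose logarithm is $\sum p^{-i}x^{q^i}$. The ghost components
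$$\omega_k(y)=\sum_{i=0}^kp^iy_i^{q^{k-i}}$$
are additive. The $k$-th coordinate of a sum is $y_k+y_k'$ plus a polynomial in the earlier coordinates. Over an $\Fp$-algebra $p\cdot y=(0,y_0^q,y_1^q,\ldots)$.

We write $y^N$ for $(y_0^N,y_1^N,\ldots)$. Let $\mathfrak c\subset pR$ be an ideal. The binomial formula gives
\begin{equation}\label{eq:cong}
y\equiv y'\bmod\mathfrak c\quad\Longrightarrow\quad y^p\equiv y'^p\bmod p\mathfrak c,\qquad\omega_k(y)\equiv\omega_k(y')\bmod p^k\mathfrak c.
\end{equation}

\section{Morava-orientable theories: statement of the main theorems}\label{sec:statement}

\begin{Def}
An oriented theory $A^*$ is \emph{Morava-orientable} if there is an additive operation $\phi\colon\Kt\to A^*$ with $\phi(x_1)\equiv z_1\bmod z_1^2$.
\end{Def}

By \cite[Th.~4.2.1]{Se1} there are operations $c_j^{\CH}\colon\Kt\to\CH^j\ot\Zp$ which satisfy \eqref{eq:cartan} and freely generate the ring $[\Kt,\CH^*\ot\Zp]$. Fix any choice of them.

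\begin{Th}\label{th:main}
For an oriented theory $A^*$ the following conditions are equivalent.
\begin{enumerate}[i)]
\item $A^*$ is Morava-orientable.
\item The law $G$ is strictly isomorphic to a $p$-typical law satisfying \eqref{eq:M}.
\item There are operations $c_j\colon\Kt\to\tau^jA^*$, $j\ge1$, which satisfy \eqref{eq:cartan} and $tr_jc_j=c_j^{\CH}\ot1$.
\item The map $tr_d$ is bijective for every $d\ge1$.
\item The map $tr_2$ is surjective.
\end{enumerate}
\end{Th}

An \emph{index} is a non-zero, finitely supported sequence $I=(I_0,I_1,\ldots)$ of integers with $0\le I_j<q$. Put
$$\deg I=\sum_jI_jp^j,\qquad\kappa(I)=\min_{I_j\ne0}\kappa(j),\qquad e(I)=1+\min_{I_j\ne0,\ n\nmid j}\kappa(j).$$
We call $I$ \emph{pure} if $e(I)=\infty$, and \emph{initial} if $I_0\ne0$. Let $I[s]$ be the sequence $I$ preceded by $s$ zeros. Every index is uniquely of the form $I[s]$ with $I$ initial. For initial $I$ and $0<i<n$ we have
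\begin{equation}\label{eq:shift}
\kappa(I[kn])=k,\qquad e(I[kn])=e(I)+k,\qquad e(I[kn+i])=k+1.
\end{equation}

Let $C$ be the polynomial ring over $\Zp$ in the variables $c_{I,k}$ of degree $q^k\deg I$, where $I$ is initial and $k\ge0$. Its graded components $C_d$ have finite rank. For a $\Zp$-module $M$ put
$$\cC_d(M)=\{\Phi\in M\ot C_d : p^{e(I)}\,\partial\Phi/\partial c_{I,k}=0\text{ for all }I,k\},\qquad\cC(M)=\prod_{d\ge0}\cC_d(M).$$

\begin{Th}\label{th:ring}
Let $A^*$ be Morava-orientable. There are operations $c_{I,k}\colon\Kt\to\tau^{q^k\deg I}(A^*/p^{e(I)})$ with the following properties.
\begin{enumerate}[i)]
\item For each initial $I$ the map $(c_{I,0},c_{I,1},\ldots)\colon\Kt\to W(A^*/p^{e(I)})$ is additive.
\item For $\Phi\in\cC_d(A)$ and $P\in\m$, the value of $\Phi$ on lifts of the series $c_{I,k}(P)$ to series over $A$ does not depend on the lifts, and defines an operation $\Kt\to A^*$.
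\item The resulting map $\cC(A)\to[\Kt,A^*]$ is an isomorphism of $A$-algebras. The ring of $r$-ary poly-operations has the same description with $r$ sets of variables.
\end{enumerate}
\end{Th}

\begin{Cr}\label{cr:examples}
\leavevmode
\begin{enumerate}
\item Let $A$ be torsion-free. Then $A^*$ is Morava-orientable if and only if $G$ is strictly isomorphic to a $p^n$-typical law. In this case $[\Kt,A^*]=A[[c_1,c_2,\ldots]]$.
\item Let $A$ be an $\Fp$-algebra. Then $A^*$ is Morava-orientable if and only if $[p]_G(z)\equiv0\bmod z^q$. In this case $[\Kt,A^*]=A[[c_{I,k}]]$.
\item The theory $\K{m}^*/p^r$ is Morava-orientable if and only if $n\mid m$ or $rn\le m$.
\end{enumerate}
\end{Cr}

\section{Additive operations from Morava K-theory}\label{sec:additive}

In this section $G$ is $p$-typical.

\subsection{Equations for a homomorphism}

We recall what we need from Cartier theory \cite[\S\S16, 27]{Haz}, \cite[Ch.~IV]{Zink}. The $p$-typical curves in $F$ are the series which can be written, necessarily uniquely, as
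$$f(z)=\Fsum_{j\ge0}b_jz^{p^j}.$$
They form a group under $+_F$ which is stable under $z\mapsto az$ and $z\mapsto z^p$. Over a torsion-free ring they are the curves whose logarithm has the form $\sum\ell_jz^{p^j}$. The Frobenius operator $\mathbf F$ replaces this logarithm by $\sum p\ell_{j+1}z^{p^j}$. Over any $A$-algebra, the homomorphisms $G\to F$ are exactly the $p$-typical curves satisfying the structure equation $(\mathbf Ff)(z)=\sum^F_{m\ge1}f(v_mz^{p^{m-1}})$.

Replace $z$ by $z^p$ in this equation. We obtain $Q_A=A[b_0,b_1,\ldots]/(r_1,r_2,\ldots)$, where the $r_j$ are the universal polynomials in $b$ and $v$ defined by
\begin{equation}\label{eq:r}
r(z)=\Fsum_{j\ge1}r_jz^{p^j}=[p]_Ff(z)-_F\exp_F(pb_0z)-_F\Fsum_{m\ge1}f(v_mz^{p^m}).
\end{equation}
We have $\log_Ff=\sum p^{-\kappa(j)}w_jz^{p^j}$, where
\begin{equation}\label{eq:w}
w_j=w_j(b)=\sum_{i=0}^{\kappa(j)}\alpha_i\,p^{\kappa(j-in)}\,b_{j-in}^{q^i}.
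\end{equation}
The logarithm of \eqref{eq:r}, taken in the universal case, expresses $w_j(r)$ through the $w_i(b)$. Since $w_j(r)$ vanishes in $Q_A$, we get the relations
\begin{equation}\label{eq:ghost}
pw_j=\sum_{m=1}^jp^{\kappa(j)-\kappa(j-m)}\,v_m^{p^{j-m}}\,w_{j-m}\quad\text{in }Q_A,\qquad j\ge1.
\end{equation}

\subsection{Necessity of the condition (M)}

\begin{Lm}\label{lm:obstruction}
Let $n\nmid j$, and assume that $p^{\kappa(m)}v_m=0$ for all $m<j$ not divisible by $n$. Then $p^{\kappa(j)+1}b_j=p^{\kappa(j)}v_jb_0$ in $Q_A$.
\end{Lm}
\begin{proof}
By induction on $j$ we have $p^{\kappa(i)+1}b_i=0$ for all $i<j$ not divisible by $n$. By \eqref{eq:w}, $pw_i=0$ for these $i$, and $pw_j=p^{\kappa(j)+1}b_j$. On the right of \eqref{eq:ghost}, a term with $n\mid m$ is a multiple of $pw_{j-m}=0$. A term with $n\nmid m$ and $m<j$ is a multiple of $p^{\kappa(m)}v_m=0$. Only the term $m=j$ remains.
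\end{proof}

\begin{Prop}\label{prop:necessity}
The law of a Morava-orientable theory is strictly isomorphic to a $p$-typical law satisfying \eqref{eq:M}.
\end{Prop}
\begin{proof}
Orientability is invariant under strict isomorphisms, so by Cartier's theorem we may assume that $G$ is $p$-typical. Suppose that \eqref{eq:M} holds for $m<j$, where $n\nmid j$. Lemma \ref{lm:add} gives $\lambda\colon Q_A^+\to A$ with $\lambda(b_0)=1$. Put $t=-\lambda(b_j)$. By Lemma \ref{lm:obstruction}, $p^{\kappa(j)}(v_j+pt)=0$.

Conjugate $G$ by the series $z+_Gtz^{p^j}$. In the universal case the new logarithm is $\log_G(z)+\log_G(tz^{p^j})$. So the new law is $p$-typical, has the same parameters $v_m$ for $m<j$, and has $v_j+pt$ in place of $v_j$. It satisfies \eqref{eq:M} for $m\le j$. The successive changes of coordinate converge $z$-adically.
\end{proof}

\subsection{Construction of additive operations}

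Let $B=\Zp[v_n,v_{n+1},\ldots]$, with the $p$-typical law in which $v_1=\dots=v_{n-1}=0$. Put
$$J=(p^{\kappa(m)}v_m : m>n,\ n\nmid m)\subset pB.$$
A law satisfies \eqref{eq:M} exactly when it is induced from $B/J$.

We first discard $n-1$ of the equations of $Q_B$. Define $\rho_j\in B[b]$ by
$$\rho(z)=\Fsum_{j\ge n}\rho_jz^{p^j}=r(z)-_F\exp_F\Big(p\sum_{0<i<n}b_iz^{p^i}\Big).$$
This makes sense by \eqref{eq:exp}, since $\log_F\rho$ is the part of $\log_Fr$ of degree at least $q$. Put $S=B[b]/(\rho_n,\rho_{n+1},\ldots)$. We have $r_i=pb_i$ for $0<i<n$, so \eqref{eq:exp} also gives
\begin{equation}\label{eq:QS}
Q_B=S/(pb_1,\ldots,pb_{n-1}).
\end{equation}
Put $\deg b_j=p^j$ and $b^I=\prod b_j^{I_j}$. A monomial in the $b_j$ is \emph{reduced} if all its exponents are less than $q$.

\begin{Lm}\label{lm:basis}
The reduced monomials form a basis of $S$ over $B$. A monomial $\xi$ of degree $d>0$ is equal in $S$ to $\sum_{\deg I=d}a_Ib^I$, with $a_I\in\Zp$, plus a $B$-linear combination of the $b^I$ with $\deg I<d$. If $\xi$ is not reduced, all the $a_I$ are divisible by $p$.
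\end{Lm}
\begin{proof}
If we put $\deg v_m=p^m-1$, then $\rho_j$ is homogeneous of degree $p^j$. So $\rho_j$ is the sum of $\bar\rho_j=\rho_j|_{v=0}\in\Zp[b]$ and of terms of smaller positive degree in $b$.

Modulo $p$ we have $\sum^F\bar\rho_jz^{p^j}=[p]_Ff(z)$ by \eqref{eq:exp}. Also modulo $p$, we have $[p]_F(y)=\eta(y^q)$ with $\eta'(0)\ne0$, and $f(z)^q=\sum^Fb_j^qz^{qp^j}$. Hence $\bar\rho_{j+n}$ is congruent to $\eta'(0)b_j^q$ plus a polynomial in $b_0^q,\ldots,b_{j-1}^q$.

It follows that the products of a reduced monomial and a monomial in the $\bar\rho_j$ form a basis of $\Fp[b]$. Each degree has finite rank, so they form a basis of $\Zp[b]$. By the filtration by degree in $b$, the same products with $\rho_j$ in place of $\bar\rho_j$ form a basis of $B[b]$ over $B$. This proves the first two claims. The last one holds because a non-reduced monomial lies in the ideal $(p,\bar\rho_n,\bar\rho_{n+1},\ldots)$.
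\end{proof}

The ring $S$ is torsion-free and $\log_F\rho$ vanishes over it. So for $j\ge n$ the relation \eqref{eq:ghost} holds in $S$ and can be divided by $p$:
\begin{equation}\label{eq:divided}
w_j=\sum_{m=n}^jp^{\kappa(j)-\kappa(j-m)-1}\,v_m^{p^{j-m}}\,w_{j-m}\quad\text{in }S,\qquad j\ge n.
\end{equation}

\begin{Lm}\label{lm:ideal}
Let $\mathfrak a\subset S$ be the ideal generated by all $p^{\kappa(j)}b_j$, and let $\mathfrak a'$ be the ideal generated by those with $n\nmid j$. Then
$$\mathfrak a\subset\sum_Ip^{\kappa(I)}B\,b^I,\qquad\mathfrak a'\subset\sum_Ip^{e(I)-1}B\,b^I+(p^{-1}J)\,\mathfrak a.$$
\end{Lm}
\begin{proof}
We treat both inclusions together. Let $N$ be the $B$-module on the right. Let $T$ be the set of all $j\ge0$ in the first case, and of those not divisible by $n$ in the second. We show by induction on $d$ that $p^{\kappa(j)}\xi\in N$ whenever $j\in T$ and $\xi$ is a monomial of degree $d$ divisible by $b_j$.

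Let $X_j\subset S/N$ be the $\Zp$-span of the classes of these elements for a given $j$. Then $X_j=0$ for $p^j>d$, and $X=\sum_{j\in T}X_j$ is finitely generated. There are three cases.

(a) If $\xi$ is reduced, then $p^{\kappa(j)}\xi\in N$ by the definition of $\kappa(I)$ and $e(I)$.

(b) If $\xi/b_j$ is not reduced, expand it by Lemma \ref{lm:basis} and multiply by $p^{\kappa(j)}b_j$. The terms of smaller degree lie in $N$ by induction. So the class of $p^{\kappa(j)}\xi$ lies in $pX$.

(c) Otherwise $\xi=b_j^q\xi'$. Multiply the relation \eqref{eq:divided} for $j+n$ by $\xi'$. If $j+n-m\in T$, the $m$-th term on the right lies in $N$ by \eqref{eq:w} and induction. If not, we are proving the second inclusion and $n\nmid m$, so this term lies in $(p^{-1}J)\mathfrak a$. Thus $N$ contains
$$w_{j+n}\xi'=p^{\kappa(j+n)}b_{j+n}\xi'+\alpha_1p^{\kappa(j)}\xi+\sum_{i\ge2}\alpha_i\,p^{\kappa(j+n-in)}\,b_{j+n-in}^{q^i}\,\xi'.$$
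The terms with $i\ge2$ fall under (b), and $\alpha_1$ is a unit. So the class of $p^{\kappa(j)}\xi$ lies in $X_{j+n}+pX$.

We have shown that $X_j\subset X_{j+n}+pX$ for all $j\in T$. Hence $X=pX$, and $X=0$ by Nakayama's lemma.
\end{proof}

Let $\lambda_I\colon S\to B$ be the coefficient of $b^I$, and put $J_I=p^{e(I)}B+p^{\kappa(I)}J$.

\begin{Prop}\label{prop:additive}
The form $\lambda_I$ induces a linear map $Q_B^+\to B/J_I$. If a law over $A$ satisfies \eqref{eq:M}, then
$$Q_A^+=\bigoplus_I\,(A/p^{e(I)})\,b^I.$$
\end{Prop}
\begin{proof}
By \eqref{eq:QS} the kernel of $S\to Q_B$ lies in $p\mathfrak a'$. By Lemma \ref{lm:ideal} this lies in $\sum_IJ_Ib^I$, which proves the first claim.

Assume \eqref{eq:M}. Then $Q_A=Q_B\ot_BA$, so the $b^I$ span $Q_A^+$. Lemma \ref{lm:obstruction} gives $p^{e(I)}b^I=0$. The maps $\lambda_I\colon Q_A^+\to A/p^{e(I)}$ show that there are no other relations.
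\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:ring}}\label{sec:proof}

\subsection{The construction of the classes $c_{I,k}$}

We write $B[[z]]$ for series in finitely many of the variables $z_i$. Congruences between series are coefficientwise. Put
$$g_I(P)=\lambda_I(P(f))\in B[[z]],\qquad P\in\m.$$
This map is additive, and it is an operation modulo $J_I$ by Proposition \ref{prop:additive}. The coefficients of $P(f)$ in degree $d$ are homogeneous elements of $\Zp[b]$ of degree $d$. So by Lemma \ref{lm:basis} the series $g_I(P)$ has order at least $\deg I$, and its component of this degree has coefficients in $\Zp$.

Let $\sigma$ be the endomorphism of $B[[z]]$ which raises all $v_m$ and $z_i$ to the $p$-th power. It lifts the Frobenius map.

\begin{Lm}\label{lm:shift}
If $\sigma^sg_I$ is an operation modulo $p^N$, then $\sigma^sg_I\equiv g_{I[s]}\bmod p^N$.
\end{Lm}
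\begin{proof}
Let $\theta$ be the endomorphism of $\Zp[b]$ with $\theta(b_0)=0$ and $\theta(b_j)=b_{j-1}$ for $j>0$. It sends $f(z)$ to $f(z^p)$. Define a $B$-linear form $\lambda'$ on $B[b]$ by $\lambda'(\xi)=\sigma^s\lambda_I(\theta^s\xi)$ for monomials $\xi$. Then $\sigma^sg_I(P)=\lambda'(P(f))$.

The coefficients of the series $P(f)$ span the ideal $(b_0,b_1,\ldots)$ over $B$. So Lemma \ref{lm:add} shows that $\lambda'\bmod p^N$ factors through $Q_B$, and in particular through $S$. On reduced monomials $\lambda'$ agrees with $\lambda_{I[s]}$.
\end{proof}

\begin{Prop}\label{prop:witt}
Let $I$ be initial. There is a unique additive map $y_I=(y_{I,0},y_{I,1},\ldots)\colon\m\to W(B[[z]])$ with $\omega_k(y_I)=g_{I[kn]}$ for all $k$. Each $y_{I,k}$ is an operation modulo $J_I$, and
\begin{equation}\label{eq:dwork}
\omega_k\big(y_I^{p^i}\big)\equiv g_{I[kn+i]}\bmod p^{k+1},\qquad 0<i\le n.
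\end{equation}
The series $y_{I,k}(P)$ has order at least $q^k\deg I$, and its component of this degree has coefficients in $\Zp$.
\end{Prop}
\begin{proof}
The ghost equations have a unique solution over $B\ot\QQ$. It is additive, and it inherits the statement on orders and lowest components from the $g_{I[kn]}$, once it is known to be integral. We prove by induction on $k$ that $y_{I,k}$ is integral and is an operation modulo $J_I$. Note that $J_I\subset pB$, and that $J_{I[kn]}=p^kJ_I$ by \eqref{eq:shift}.

{\bf Base of induction.} We have $y_{I,0}=g_I$.

{\bf Induction step} ($k\to k+1$). The maps $y_{I,0},\ldots,y_{I,k}$ are operations modulo $p$. By \eqref{eq:cong}, $\omega_k(y_I^{p^i})$ is an operation modulo $p^{k+1}$, and it is congruent modulo $p^{k+1}$ to $\omega_k(\sigma^iy_I)=\sigma^ig_{I[kn]}$. Lemma \ref{lm:shift} now gives \eqref{eq:dwork}. Its case $i=n$ shows that the right side of
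$$p^{k+1}y_{I,k+1}=g_{I[(k+1)n]}-\omega_k(y_I^q)$$
is divisible by $p^{k+1}$. Both terms on the right are operations modulo $p^{k+1}J_I$, the first by Proposition \ref{prop:additive} and the second by \eqref{eq:cong}. Since $B$ is torsion-free, $y_{I,k+1}$ is an operation modulo $J_I$.
\end{proof}

Let a law over $A$ satisfy \eqref{eq:M}, and specialize the $y_{I,k}$ along $B\to A$. The ideal $J_I$ maps into $p^{e(I)}A$. We define the operation $c_{I,k}$ as $y_{I,k}\bmod p^{e(I)}$.

\begin{Lm}\label{lm:taylor}
Let $M$ be an $A$-module and $\Phi\in\cC_d(M)$. The value of $\Phi$ depends only on the classes of its arguments $c_{I,k}$ modulo $p^{e(I)}$. In particular, $P\mapsto\Phi(y(P))$ is an operation with values in $M$.
\end{Lm}
\begin{proof}
Change one argument by $p^ea$, where $e=e(I)<\infty$. The value changes by $\sum_{s\ge1}p^{es}a^sD^{[s]}\Phi$, where the $D^{[s]}$ are the divided derivatives in this argument. Since $s$ divides $p^{e(s-1)}$ in $\Zp$, the polynomial $p^{es}D^{[s]}\Phi$ is a multiple of $p^esD^{[s]}\Phi=D^{[s-1]}(p^eD^{[1]}\Phi)=0$.
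\end{proof}

\subsection{Operations to Chow groups with arbitrary coefficients}

In this subsection $G$ is the additive law over $\Zp$. Then $y_{I,k}(P)$ is homogeneous of degree $q^k\deg I$. For a $\Zp$-module $M$, let $\Op_d(M)$ be the module of operations with values in $M$ all of whose values are homogeneous of degree $d$.

\begin{Prop}\label{prop:chow}
The map $\cC_d(M)\to\Op_d(M)$ is bijective for all $d$ and $M$.
\end{Prop}

We first dualize the statement. Addition of Witt vectors makes $C$ a graded Hopf algebra. Let $U$ be its graded dual, and let $u_{I,k}\in U$ be the linear form which takes the coefficient of the monomial $c_{I,k}$. The algebra $U$ is commutative. Ghost coordinates show that $U\ot\QQ$ is the polynomial ring in the $u_{I,k}$.

Multiplication by $u_{I,k}$ is the transpose of an invariant derivation of $C$. This derivation is $\partial/\partial c_{I,k}$ plus a $C$-linear combination of the $\partial/\partial c_{I,k'}$ with $k'>k$. By triangularity,
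$$\cC_d(M)=\Hom(\oU_d,M),\qquad\text{where }\oU=U/(p^{e(I)}u_{I,k}).$$
Let $\chi_d\in\Op_d(\oU_d)$ correspond to the identity map. Then $\chi(P)=\sum_d\chi_d(P)$ is the image of the linear form ``evaluation at $y(P)$''. Since the $y_I$ are additive,
\begin{equation}\label{eq:chi}
\chi(P+P')=\chi(P)\chi(P').
\end{equation}

\begin{Lm}\label{lm:cocycle}
Let $\beta\colon\oU_+\times\oU_+\to M$ be a symmetric bilinear map on the ideal of elements of positive degree, such that $\beta(uu',u'')=\beta(u,u'u'')$. Then $\beta(u,u')=\Phi(uu')$ for a linear map $\Phi\colon\oU_+^2\to M$.
\end{Lm}
\begin{proof}
By Borel's structure theorem \cite[Th.~7.11]{MM}, applied after doubling the degrees, $U/p$ is a tensor product of algebras $\Fp[X]$ and $\Fp[X]/(X^{p^h})$ with homogeneous $X$. Lifting the generators gives a surjection from a graded polynomial ring $\Lambda$ over $\Zp$ onto $U$. As $U$ is a free $\Zp$-module, the kernel is generated by homogeneous lifts $R_\nu$ of the relations $X^{p^h}$.

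Compare the Poincar\'e series of $U/p$ and of $U\ot\QQ=\QQ[u_{I,k}]$. In each degree, the number of variables of $\Lambda$ equals the number of the $R_\nu$ plus the number of the $u_{I,k}$. Choose homogeneous lifts $\tilde u_{I,k}\in\Lambda$. The linear parts of the $R_\nu$ and the $\tilde u_{I,k}$ span $(\Lambda_+/\Lambda_+^2)\ot\QQ$, so by this count they form a basis.

The kernel $\mathfrak r$ of $\Lambda\to\oU$ is generated by the $R_\nu$ and the $p^{e(I)}\tilde u_{I,k}$ with $e(I)<\infty$. Their linear parts are linearly independent, and therefore $\mathfrak r\cap\Lambda_+^2=\Lambda_+\mathfrak r$.

Pull $\beta$ back to $\Lambda_+$. The identities for $\beta$ allow us to move variables from one argument to the other, so its value on two monomials depends only on their product. This defines a linear map on $\Lambda_+^2$. It kills $\Lambda_+\mathfrak r$, so it descends to $\Lambda_+^2/(\mathfrak r\cap\Lambda_+^2)=\oU_+^2$.
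\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chow}]
The map in question is $\Phi\mapsto\Phi\circ\chi_d$. We use induction on $d$. The case $d=0$ is clear.

{\bf Injectivity.} Injectivity for all $M$ means that the coefficients of the polynomials $\chi_d(P)$ span $\oU_d$. By Nakayama's lemma it suffices to take $M=\Fp$. Suppose that $\Phi\circ\chi_d=0$. Apply \eqref{eq:chi} to $P,P'$ in disjoint sets of variables. The induction assumption shows that $\Phi$ vanishes on products of elements of positive degree. In other words, $\Phi$ is an additive polynomial on a product of copies of $W$ over $\Fp$.

Over $\overline{\mathbb F}_p$ every Witt vector with $y_0=0$ is divisible by $p$. So $\Phi$ involves only the $c_{I,0}$, and it is a linear combination of their powers $c_{I,0}^{p^s}$. By Proposition \ref{prop:witt}, $y_{I,0}^{p^s}\equiv g_{I[s]}\bmod p$. These operations are linearly independent by Proposition \ref{prop:additive}. Hence $\Phi=0$.

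{\bf Additive operations lie in the image.} By Lemma \ref{lm:add} and Proposition \ref{prop:additive}, an additive element of $\Op_d(M)$ is a sum of operations $a\,g_{I'}$ with $\deg I'=d$, $a\in M$ and $p^{e(I')}a=0$. Write $I'=I[kn+i]$ with $I$ initial and $0\le i<n$, and put
$$\Phi=a\,\omega_k\big(c_{I,0}^{p^i},\ldots,c_{I,k}^{p^i}\big).$$
The partial derivatives of $\Phi$ are multiples of $p^{k+i}a$, and $e(I')\le e(I)+k+i$ by \eqref{eq:shift}. So $\Phi\in\cC_d(M)$. Its image is $a\,g_{I'}$. For $i=0$ this is the definition of $y_I$. For $i>0$ it follows from \eqref{eq:dwork}, because then $p^{k+1}a=0$.

{\bf Surjectivity.} First let $M$ be an injective module, and let $\Psi\in\Op_d(M)$. Take $P,P'$ in disjoint sets of variables. For $i+j=d$ and $i,j>0$, the component of bidegree $(i,j)$ of $\Psi(P+P')$ is an element of $\Op_i(\Op_j(M))$. By induction this module is $\Hom(\oU_i\ot\oU_j,M)$. So there is a unique bilinear map $\beta$ on $\oU_+$, supported in total degree $d$, such that
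$$\Psi(P+P')-\Psi(P)-\Psi(P')=\sum_{i,j>0}\beta(\chi_i(P),\chi_j(P')).$$
By uniqueness $\beta$ is symmetric. For $i,j,l>0$ the component of tridegree $(i,j,l)$ of $\Psi(P+P'+P'')$ can be computed from \eqref{eq:chi} in two ways, which gives
$$\beta\big(\chi_i(P)\chi_j(P'),\chi_l(P'')\big)=\beta\big(\chi_i(P),\chi_j(P')\chi_l(P'')\big).$$
The coefficients of the $\chi_i(P)$ span $\oU_i$, so Lemma \ref{lm:cocycle} applies. Since $M$ is injective, the resulting map extends to $\Phi\colon\oU_d\to M$. By \eqref{eq:chi}, $\Psi-\Phi\circ\chi_d$ is additive on arguments in disjoint sets of variables, and hence on all arguments. So it lies in the image, and so does $\Psi$.

For general $M$, embed it into an injective module $M'$ and write $\Psi=\Phi\circ\chi_d$ with $\Phi\colon\oU_d\to M'$. The coefficients of the $\chi_d(P)$ span $\oU_d$, so $\Phi$ takes values in $M$.
\end{proof}

\subsection{End of the proof}

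\begin{proof}[Proof of Theorem \ref{th:ring}]
By Proposition \ref{prop:necessity} we may assume that $G$ satisfies \eqref{eq:M}, and we use nothing else about $A^*$. Parts i) and ii) follow from Proposition \ref{prop:witt} and Lemma \ref{lm:taylor}. Additivity on arbitrary varieties is an identity between binary poly-operations, so it follows from Theorem \ref{th:vishik}.

The component of degree $q^k\deg I$ of $y_{I,k}(P)$ does not involve the $v_m$. So for $\Phi\in\cC_d(A)$ the operation $\Phi(y)$ has order at least $d$, and its truncation is the image of $\Phi$ in $\Op_d(A)$. Consider
$$\cC_d(A)\longrightarrow[\Kt,\tau^dA^*]/[\Kt,\tau^{d+1}A^*]\xrightarrow{\ tr_d\ }\Op_d(A).$$
The composite is bijective by Proposition \ref{prop:chow}, and $tr_d$ is injective. So both maps are bijective. The rings $\cC(A)$ and $[\Kt,A^*]$ are complete and separated, which proves iii) for operations.

Poly-operations are filtered by total order in the same way. For the additive law, those of multidegree $(d_1,\ldots,d_r)$ form the module $\Op_{d_1}(\cdots\Op_{d_r}(A)\cdots)=\cC_{d_1}(\cdots\cC_{d_r}(A)\cdots)$. So the same argument applies.
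\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The implication i)$\Rightarrow$ii) is Proposition \ref{prop:necessity}. We have just proved ii)$\Rightarrow$iv), and iv)$\Rightarrow$v) is trivial.

v)$\Rightarrow$i). The quadratic part of $P^\flat$, written in the variables $z_i$, is an element of $\Op_2(A)$. Let $\Psi$ be its lift, so that $\Psi(0)=0$ and $\Psi(x_0x_1)=z_0z_1+\ldots$. Let $\phi(P)$ be the coefficient of $z_0$ in $\Psi(x_0P)$, where $x_0$ is a new variable. Then $\phi$ is an operation and $\phi(x_1)\equiv z_1\bmod z_1^2$. Setting $x_0$ or $x_0'$ to zero shows that
$$\Psi(x_0P+x_0'P')\equiv z_0\phi(P)+z_0'\phi(P')\bmod(z_0,z_0')^2.$$
Identifying $x_0$ with $x_0'$, we see that $\phi$ is additive.

ii)$\Rightarrow$iii). By Proposition \ref{prop:chow}, $c_j^{\CH}$ is given by some $\Phi_j\in\cC_j(\Zp)$, that is, by a polynomial in the $c_{I,k}$ with pure $I$. By the description of binary poly-operations, the Cartan formula for the $c_j^{\CH}$ is equivalent to the polynomial identity
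$$\sum_j\Phi_j(c+_Wc')t^j=F\Big(\sum_j\Phi_j(c)t^j,\sum_j\Phi_j(c')t^j\Big).$$
So the operations $c_j\colon\Kt\to A^*$ defined by the same polynomials $\Phi_j$ satisfy \eqref{eq:cartan}, and $tr_jc_j=c_j^{\CH}\ot1$.

iii)$\Rightarrow$i). By \eqref{eq:cartan} the operation $c_1$ is additive. Since $c_1^{\CH}$ generates $\Op_1(\Zp)$, we have $c_1(x_1)\equiv az_1\bmod z_1^2$ with $a\in\Zp^\times$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:examples}]
If $A$ is torsion-free, \eqref{eq:M} says that $v_m=0$ for $n\nmid m$, and $\cC(A)$ is the power series ring in the $c_{I,k}$ with pure $I$. The $\Phi_j$ freely generate this ring, because they do so for $A=\Zp$. This proves (1).

If $pA=0$, then \eqref{eq:M} says that $v_1=\dots=v_{n-1}=0$, which is equivalent to $[p]_G(z)\equiv0\bmod z^q$. The equations defining $\cC(A)$ hold trivially. This proves (2).

For $\K{m}^*/p^r$ the parameter $v_m$ is a unit in every $p$-typical coordinate. So if $n\nmid m$, then \eqref{eq:M} forces $r\le\kappa(m)$. Conversely, in the given coordinate $v_i=0$ unless $m\mid i$. So \eqref{eq:M} holds if $n\mid m$ or $r\le\kappa(m)$.
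\end{proof}

\begin{Rk}
The main theorem of \cite{Se2} also asserts that $c_j$ vanishes on the graded component $\K{n}^i$ unless $i\equiv j\bmod(q-1)$, as $c_j^{\CH}$ does. Our classes inherit this property. Give all $b_j$ the weight $1$ in $\mathbb Z/(q-1)$. Then the $\rho_j$ have weight $1$, so for pure $I$ the map $y_I$ factors through the projection to $\K{n}^{\deg I}$. Composing $c_j$ with the projection to $\K{n}^i$ therefore sets some variables of $\Phi_j$ to zero, in a way that does not depend on $A^*$. The resulting polynomial vanishes if it gives the zero operation to Chow groups.
\end{Rk}

\section{Operations to theories which are not Morava-orientable}\label{sec:other}

\subsection{Coefficients of characteristic $p$}

The following extends to all operations a result of \cite[App.~B.1]{Se2} on additive ones. The idea of comparing the orders of the two $p$-series is taken from there.

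\begin{Prop}\label{prop:charp}
Let $A$ be an $\Fp$-algebra, and let $[p]_G(z)=az^{p^m}+\ldots$, where $m<n$ and $a$ is not a zero-divisor. Then $[\Kt,A^*]=A[[\delta]]$.
\end{Prop}
\begin{proof}
By Lemma \ref{lm:det} it suffices to show that every operation $\Psi$ is constant on $\m^2$. For $Z\in\m$, call $\Psi(Y'+ZY)-\Psi(Y')$ an \emph{increment along $Z$}. Here $Y'\in\m$, and $Y$ is any series. For an ideal $\mathfrak c$ generated by finitely many monomials in the $z_i$, let $\mathfrak b(\mathfrak c)$ be the set of those $Z$ along which all increments lie in $\mathfrak c$. This set is an ideal. It is enough to test it on $Y,Y'$ in new variables, since variables can be identified afterwards.

Fix $N\ge1$. By continuity $x_0^N\in\mathfrak b(z_0^N)$. Also $[p^N]_F(x_0)\in\mathfrak b(z_0^N)$, since the increments along this series are divisible by $[p^N]_G(z_0)$. As $p^Nx_0^i\in([p^N]_F(x_0),x_0^{i+1})$ for all $i\ge1$, we get $p^sx_0\in\mathfrak b(z_0^N)$ for large $s$.

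Suppose that $p^{s+1}x_0x_1$ lies in $\mathfrak b(z_0^N)$ but $p^sx_0x_1$ does not. Let $d\ge1$ be maximal with $p^sx_0x_1\in\mathfrak b(z_0^N,z_1^d)$. Then $p^sx_0x_1\cdots x_q$ lies in $\mathfrak b(z_0^N,z_i^d)$ for each $1\le i\le q$, and hence in $\mathfrak b(z_0^N,z_1^d\cdots z_q^d)$. Identifying variables gives $p^sx_0x_1^q\in\mathfrak b(z_0^N,z_1^{qd})$. Since $[p]_F(x_1)\in(px_1,x_1^q)$, we obtain
$$p^sx_0\,[p]_F(x_1)\in\mathfrak b(z_0^N,z_1^{qd}).$$
On the other hand, some increment along $p^sx_0x_1$, with $Y,Y'$ in new variables, has order exactly $d$ in $z_1$ modulo $z_0^N$. Substitute $[p]_G(z_1)$ for $z_1$ in it. The result is an increment along $p^sx_0[p]_F(x_1)$ of order exactly $p^md<qd$, a contradiction.

By descending induction on $s$ we get $x_0x_1\in\mathfrak b(z_0^N)$ for every $N$. So $\m^2\subset\mathfrak b(0)$.
\end{proof}

Together with Corollary \ref{cr:examples}, this computes $[\Kt,A^*]$ for every domain $A$ of characteristic $p$.

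\subsection{Coefficients in a discrete valuation ring}

Let $A$ be a discrete valuation ring of characteristic zero and residue characteristic $p$. An \emph{isogeny} is a homomorphism $h\colon G\to G'$ with non-zero reduction to the residue field. The substitution $z_i\mapsto h(z_i)$ defines an injective map $h^*$ from operations for $G'$ to operations for $G$.

\begin{Th}\label{th:dvr}
If $G$ has no non-zero homomorphism to a $p^n$-typical law over $A$, then $[\Kt,A^*]=A[[\delta]]$. Otherwise there is an isogeny $h\colon G\to G'$ to a $p^n$-typical law over $A$ such that
$$[\Kt,A^*]=A[[\delta,c_2^\flat,c_3^\flat,\ldots]],\qquad c_j^\flat(P)=h^*c_j'(P^\flat),$$
where the $c_j'$ are the Chern classes for $G'$.
\end{Th}

Let $\zeta$ be a primitive root of unity of order $q-1$. Let $L=(\Frac\widehat A)(\zeta)$, and let $R$ be its ring of integers. Let $\cB=R[[z]][1/p]$ be the ring of bounded series. The series $u(z)=\exp_G(\zeta\log_Gz)$ is an automorphism of $G$ over $L$. Denote its iterates by $u^i$, and put
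$$\cT=\{s\in\cB : s\circ u^i\in\cB\text{ for all }i\}.$$
This is an $L$-algebra stable under composition with $u$.

\begin{Lm}\label{lm:equivariance}
Let $\Psi$ be an operation with values in $A$, and let $Y,Y'$ not involve $x_1,x_2$. Expand $g=\Psi(Y'+x_1x_2Y)$ in the variables $z_2,z_3,\ldots$. Then every coefficient lies in $\cT$ as a series in $z_1$.
\end{Lm}
\begin{proof}
Over $L$ the universal homomorphism $G\to F$ is $f(z)=\exp_F(f_1\log_Gz)$. It satisfies $f(u(z))=\zeta f(z)$. By Lemma \ref{lm:add}, the value on $Y'+x_1x_2Y$ of any additive operation with values in $L$ is invariant under $(z_1,z_2)\mapsto(u(z_1),u^{-1}(z_2))$.

Over $L$ the law $G$ is strictly isomorphic to the additive one, and Witt coordinates are polynomials in ghost components. So by Theorem \ref{th:ring} every operation is a series in additive ones. Hence
$$g(u^i(z_1),z_2,z_3,\ldots)=g(z_1,u^i(z_2),z_3,\ldots).$$
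Each coefficient on the right is a finite $L$-linear combination of elements of $A[[z_1]]$.
\end{proof}

\begin{Lm}\label{lm:isogeny}
If $\cT\ne L$, there is an isogeny $h\colon G\to G'$ to a $p^n$-typical law over $A$ such that $\cT\cap A[[z]]\subset A[[h]]$.
\end{Lm}
\begin{proof}
{\bf Step 1: the isogeny.} For $s\in\cT$ write $s(G(z,z'))=\sum_js_j(z)z'^j$. We have
$$s(G(u^i(z),z'))=(s\circ u^i)(G(z,u^{-i}(z'))).$$
The coefficients of the powers of $z'$ on the right are bounded, so all $s_j$ lie in $\cT$.

Let $\cT_+$ be the ideal of series in $\cT$ without constant term. Let $\Gamma$ be the set of its common zeros in the open unit disc of $\overline L$. It is finite by Weierstrass preparation. For $a\in\Gamma$ and $s\in\cT$ we have $s(G(a,z'))=\sum s_j(0)z'^j=s(z')$. So $\Gamma$ is the group of translations which fix all elements of $\cT$. The absolute Galois group of $\Frac\widehat A$ permutes the $u^i$, so it preserves $\cT$ and $\Gamma$.

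Put $h=\prod_{a\in\Gamma}G(z,a)\in\widehat A[[z]]$. If $s\in R[[z]]$ is invariant under $\Gamma$, then $s-s(0)$ is divisible by $h$ and the quotient is again invariant. So the invariant series form the ring $R[[h]]$. Applying this in both variables of $h(G(z,z'))$ shows that $h$ is an isogeny to a law $G'$ over $\widehat A$. This is Lubin's construction of the quotient by $\Gamma$ \cite{Lub}. We obtain $\cT\subset\cB':=R[[h]][1/p]$.

{\bf Step 2: the series $h\circ u$ lies in $R[[h]]$.} Take a non-zero $s\in\cT_+$, of order $d$. Scale $\prod_{i=0}^{q-2}s\circ u^i$ to a series $y\in zR[[z]]$ with non-zero reduction. Then $y\circ u=y$, so $R[[y]]\subset\cT$. The ring $R[[z]]$ is finite over the Noetherian ring $R[[y]]$. Hence $\cB'$ is a finite $\cT$-module, and $h$ is integral over $R[[y]]$. Composing an integral equation for $h$ with $u$, we see that $h\circ u$ is integral over $R[[y]]\subset R[[h]]$.

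The ideal $\cT_+\cB'$ is generated by a distinguished polynomial in $h$. The map $h$ is surjective on the open unit disc and $h(\Gamma)=0$, so the only root of this polynomial is $0$. The root is simple, because $s_{d-1}-s_{d-1}(0)\in\cT_+$ has a non-zero linear term. So $\cT_+\cB'=h\cB'$, and therefore $\cB'/\cT=\cT_+\cdot(\cB'/\cT)$.

By Nakayama's lemma some element of $1+\cT_+$ annihilates $\cB'/\cT$. Thus $h\in\Frac\cT$, and $h\circ u\in\Frac\cT\subset\Frac R[[h]]$. Since $R[[h]]$ is integrally closed, $h\circ u\in R[[h]]$. This says that the automorphism $u'=\exp_{G'}(\zeta\log_{G'}z)$ of $G'$ has coefficients in $R$.

{\bf Step 3: the choice of a coordinate.} Put $c=h'(0)\ne0$. We have $A+c^i\widehat A=\widehat A$ for all $i$. So we can choose successively $a_1\in\widehat A^\times$ and $a_2,a_3,\ldots\in\widehat A$ such that $\sum a_ih^i\in A[[z]]$. Replace $h$ by this series. Then $G'$ has coefficients in $\widehat A\cap\Frac A=A$.

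Next, consider the series
$$\frac1{q-1}\sum_{i=0}^{q-2}\zeta^{-i}u'^{\,i}(z)=z+\ldots\in R[[z]].$$
It is obtained from $\exp_{G'}(t)$ by keeping the terms of degree $\equiv1\bmod(q-1)$ and substituting $t=\log_{G'}z$. So it has coefficients in $R\cap\Frac A=A$. In this new coordinate the exponential, and hence the logarithm, involves only exponents $\equiv1\bmod(q-1)$. Cartier's $p$-typification keeps the terms of the logarithm whose exponents are powers of $p$. Since $p^j\equiv1\bmod(q-1)$ only for $n\mid j$, the resulting law is $p^n$-typical.

These changes do not affect the ring $R[[h]]$. Finally, $\cB'\cap A[[z]]=A[[h]]$. Indeed, an element of the left side is invariant under $\Gamma$, and its expansion in $h$ has coefficients in $R\cap\Frac A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dvr}]
A homomorphism $h_0$ from $G$ to a $p^n$-typical law satisfies $h_0\circ u=\zeta h_0$, so it lies in $\cT$. By Lemma \ref{lm:isogeny}, the two cases of the theorem are therefore $\cT=L$ and $\cT\ne L$.

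If $\cT=L$, the series $g$ of Lemma \ref{lm:equivariance} does not depend on $z_1$, so it equals $\Psi(Y')$. Identifying variables, we see that all operations are constant on $\m^2$. Lemma \ref{lm:det} gives the claim.

Let $\cT\ne L$, and take $h$ from Lemma \ref{lm:isogeny}. Let $\Psi$ be an operation on $\m^2$, extended to $\m$ by $P\mapsto\Psi(P^\flat)$. Over $\Frac A$ the series $h$ is invertible, so $\Psi=h^*\Psi'$ for an operation $\Psi'$ for $G'$ with values in $\Frac A$. We claim that $\Psi'(P)$ is integral for all $P\in\m^2$.

By continuity and identification of variables, we may assume that $P$ is a linear combination of square-free monomials of degree at least $2$ in disjoint sets of variables. Then Lemma \ref{lm:equivariance} applies to every variable: the coefficients of $\Psi(P)$ with respect to all the other variables lie in $\cT$. Substitute $h^{-1}(z_1)$ for $z_1$. The result is integral by Lemma \ref{lm:isogeny}. Its coefficients, as series in any one of the other variables, are finite linear combinations of the previous ones, so they still lie in $\cT$. Repeating this for each variable proves the claim.

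Thus $h^*$ identifies the operations on $\m^2$ for $G'$ and for $G$. By Corollary \ref{cr:examples} the ring of all operations for $G'$ is $A[[c_1',c_2',\ldots]]$. The operation $\delta'$ for $G'$ is a unit multiple of $c_1'$ plus terms of higher degree, so it can replace $c_1'$ as a generator. By Lemma \ref{lm:det}, the operations on $\m^2$ for $G'$ form the quotient by $\delta'$, which is $A[[c_2',c_3',\ldots]]$. Lemma \ref{lm:det} for $G$ finishes the proof.
\end{proof}

\subsection{Application: integral Morava K-theories and algebraic cobordism}

\begin{Cr}
We have $[\Kt,A^*]=A[[\delta]]$ if $A^*=\K{m}^*$ with $n\nmid m$. The same holds if $n\ge2$ and $A^*$ is $\Omega^*\ot\Zp$, $BP^*$ or $\mathrm K_0\ot\Zp$.
\end{Cr}
\begin{proof}
In each case the localization of $A$ at the prime ideal $(p)$ is a discrete valuation ring. The reduction of $G$ to its residue field has height $m$ in the first case and $1$ in the others. Isogenies preserve the height, and a $p^n$-typical law has height infinite or divisible by $n$. So by Theorem \ref{th:dvr} every operation is a series in $\delta$ over this localization. Since $\delta(x_1)=z_1$, evaluation at $x_1$ shows that the coefficients of the series lie in $A$.
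\end{proof}

\end{document}
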